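\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}

\title[Divisibility by symmetry]{An elementary proof of
$g!$-divisibility for principal polarizations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If $L$ is the theta bundle on the Jacobian of a curve of genus $g$
over a finite field, Esnault showed that the 0-cycle $L^g$ is
divisible by $g!$. We give a short proof, which needs neither class
field theory nor Picard bundles, and applies to every principal
polarization. If one allows class field theory, it extends to all
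line bundles.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a line bundle on an abelian variety $X$ of dimension $g$
over a field $k$. By Riemann-Roch, the 0-cycle $L^g$ has degree
$g!\,\chi(L)$, and one may ask whether $L^g$ itself is divisible by
$g!$ in $CH_0(X)$. H.~Esnault \cite{E} found that this can fail for
$g=2$, and proved that it holds when $k$ is finite and $L$ is the
theta bundle on a Jacobian (\cite{E}, Theorem 3.1). Her proof combines
relations among the Chern classes of Picard bundles, adapted from
Mattuck \cite{M}, the class field theory of Kato and Saito \cite{KS},
Bloch's theorem on Pontryagin products \cite{B}, and Serre's theorem
that curves over finite fields have theta characteristics. We know of
no other proof. Later work on divided powers concerns the Pontryagin
product \cite{MP}, or \'etale Chow groups over separably closed fields
\cite{K2}.

In this note we prove Esnault's theorem, for any principal
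polarization, keeping only the last of these four ingredients (see
Theorem \ref{main}). That one has a short proof, recalled in Remark
\ref{symm}. The method is to cut out the $g$-th power of a symmetric
line bundle by $g$ sections, two of which are exchanged by $-1$. The
resulting 0-cycle is symmetric and misses the points of order
dividing $2$. Over a finite field, such a cycle is congruent to a
multiple of the origin modulo any integer, by Bertini's theorem and
the surjectivity of the Lang isogeny. In Theorem \ref{all}, which is
not needed for Theorem \ref{main}, we combine this with \cite{KS} to
obtain $g!$-divisibility for all line bundles over a finite field, as
was hoped for in \cite{E}.

{\it Acknowledgement}: The idea of using an involution together with a
theta characteristic is Esnault's. In \cite{E} it appears as a
decomposition $Z+\delta^*Z$ coming from Serre duality for Picard
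bundles. Lemma \ref{add} is not new. It is a weak form of the vanishing
theorem of B.~Kahn \cite{K1}, and the device of writing one factor as
a norm and dividing the other is classical in Milnor $K$-theory. The
existence of symmetric line bundles over finite fields is due in
general to B.~Poonen and E.~Rains \cite{PR}.

\section{Symmetric line bundles}
Let $X$ be an abelian variety of dimension $g\ge 2$ over $k=\F_q$, and
let $\iota$ be multiplication by $-1$. We write $\Pic(X)$ additively,
and call $M\in\Pic(X)$ symmetric if $\iota^*M=M$. We denote by
$k_d\subset\bar k$ the extension of degree $d$, by $N$ the push-forward
of cycles from $k_d$ to $k$, and by $F$ the Frobenius of $\bar k/k$. On
the $\bar k$-points of any abelian variety over $k$, the map $F^d-1$ is
surjective, as it comes from an \'etale isogeny (Lang).

We fix an integer $n\ge 1$, and write $\equiv$ for congruence modulo
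$n\,CH_0$.

\begin{lem}\label{add}
For $a,b\in X(k)$ one has $[a+b]+[0]\equiv[a]+[b]$.
\end{lem}
\begin{proof}
By Bertini's theorem over finite fields (\cite{P}, Corollary 3.4),
there is a smooth projective geometrically integral curve
$\Gamma\subset X$ through $0$, $a$ and $b$. Let $A$ be its Jacobian,
and consider the points $\alpha=[a]-[0]$ and $\beta=[b]-[0]$ of $A(k)$.
Choose $d$ such that $\beta=n\beta'$ with $\beta'\in A(k_d)$. Choose
$u\in A(\bar k)$ with $F^du-u=\alpha$, and set $\alpha'=Fu-u$. Then
$F^d\alpha'-\alpha'=F\alpha-\alpha=0$, so $\alpha'\in A(k_d)$, and
$N\alpha'=\sum_{i=0}^{d-1}F^i\alpha'=\alpha$. The projection formula
gives
\[
\alpha\times\beta=N(\alpha'\times\beta)=n\,N(\alpha'\times\beta')
\quad\text{in } CH_0(\Gamma\times\Gamma).
\]
The addition map $\Gamma\times\Gamma\to X$ sends the left hand side to
$[a+b]-[a]-[b]+[0]$.
\end{proof}

\begin{lem}\label{pairs}
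Let $z$ be a 0-cycle on $X$, invariant under $\iota$ as a cycle, whose
support does not meet $X[2]$. Then $z\equiv\deg(z)[0]$.
\end{lem}
\begin{proof}
Let $P\notin X[2]$ be a closed point of degree $d$, and let
$x\in X(k_d)$ lie over it. Lemma \ref{add} over $k_d$ gives
$[x]+[-x]\equiv 2[0]$, and applying $N$ we get
$[P]+[\iota P]\equiv 2d[0]$.

It remains to show that $[P]\equiv d[0]$ if $\iota P=P$. In this case
the points $x,Fx,\ldots,F^{d-1}x$ fall into pairs of opposite points,
so their sum is $0$. Write $x=Fy-y$ with $y\in X(\bar k)$. The sum is
then $F^dy-y$, thus $y\in X(k_d)$. Lemma \ref{add} over $k_d$ gives
$[x]-[0]\equiv[Fy]-[y]$. As $Fy$ and $y$ lie over the same closed point
of $X$, applying $N$ yields $[P]-d[0]\equiv 0$.
\end{proof}

\begin{thm}\label{sym}
If $M\in\Pic(X)$ is symmetric, then $M^g\equiv\deg(M^g)[0]$.
\end{thm}
\begin{proof}
Adding to $M$ a large multiple of $n(H+\iota^*H)$, with $H$ ample,
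changes neither side modulo $n$. So we may assume that $M$ is very
ample. The isomorphism $\iota^*M\cong M$ which is the identity at the
origin defines an involution $s\mapsto s^\iota$ of $V=H^0(X,M)$. We view
$V^{g-1}$ as an affine space. For $v=(s,s_3,\ldots,s_g)$ in it, let
$Z_v\subset X$ be the zero scheme of the $g$ sections
\[
s,\quad s^\iota,\quad s_3+s_3^\iota,\quad\ldots,\quad s_g+s_g^\iota.
\]
It is stable under $\iota$.

We claim that for $v$ in a dense open set, $Z_v$ is finite and does not
meet $X[2]$. The second property holds as soon as $s$ vanishes at none
of the finitely many points of $X[2]$. For the first, let
$x\in X(\bar k)$ with $x\ne -x$. Since $M$ separates $x$ from $-x$, the
values $s(x)$ and $s^\iota(x)$ are independent linear functions of $s$.
So $x\in Z_v$ amounts to $g$ independent linear conditions on $v$. Thus
the pairs $(x,v)$ with $x\in Z_v\setminus X[2]$ form a variety of the
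same dimension as $V^{g-1}$, and its projection to $V^{g-1}$ has finite
general fibre. This proves the claim.

The union of the fields $k_d$, for $d$ a power of $n+1$, is infinite.
So the open set has a point $v$ over some $k_d$ with $d$ congruent to
$1$ modulo $n$. As $Z_v$ is finite and $X$ is smooth, the cycle of
$Z_v$ represents $M^g$ over $k_d$. Lemma \ref{pairs} shows that
$M^g\equiv\deg(M^g)[0]$ over $k_d$. Applying $N$, we obtain $d$ times
this congruence over $k$, hence the congruence itself.
\end{proof}

\section{$g!$-divisibility}
We keep the notation of Section 2, the case $g\le 1$ being trivial. Let
$X^\vee$ be the dual of $X$, let $\tau_a$ be the translation by $a$,
and let $\phi_L:X\to X^\vee$ be the homomorphism
$a\mapsto\tau_a^*L-L$. It is an isogeny if $L$ is ample. We call
$L\in\Pic(X)$ a principal polarization if it is ample and $\chi(L)=1$.
Then $\phi_L$ is an isomorphism (\cite{Mu}, \S16).

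The example considered in \cite{E} is the following. Let $C$ be a
smooth projective geometrically connected curve of genus $g$ over $k$,
with Jacobian $J$, and let $p=\sum m_ip_i$ be a 0-cycle of degree $1$
on $C$. Let $D_i$ be the image of $C^{g-1}\times p_i$ under the map
$C^g\to J$, $(x_1,\ldots,x_g)\mapsto\sO_C(x_1+\cdots+x_g-gp)$, and set
$L_p=\sO_J(\sum m_iD_i)$. Over $\bar k$, the divisor $D_i$ is a sum of
$\deg(p_i)$ translates of the theta divisor. Since
$\sum m_i\deg(p_i)=1$, the bundle $L_p$ is a principal polarization.

As $k$ is finite, for every $L\in\Pic(X)$
\begin{equation}\label{S}
\text{there is a symmetric } M\in\Pic(X)
\text{ with } L-M\in X^\vee(k).
\end{equation}
For $L_p$ this is Serre's theorem, as used in \cite{E}: there is a line
bundle $\kappa$ on $C$ whose square is $\omega_C$, and one takes for
$M$ the class of the divisor
$\{x\in J: H^0(\kappa\otimes x)\ne 0\}$. The general case is \cite{PR},
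Proposition 3.6(e). See Remark \ref{symm} for a proof.

\begin{thm}\label{main}
Let $L$ be a principal polarization on $X$, for instance $L=L_p$ on
$X=J$. Then $L^g=g!\cdot\xi$ in $CH_0(X)$ for a 0-cycle $\xi$ of degree
$1$.
\end{thm}
\begin{proof}
Take $M$ as in \eqref{S}. Since $\phi_M=\phi_L$ is an isomorphism, one
has $L-M=\phi_M(a)$, that is $L=\tau_a^*M$, for some $a\in X(k)$. The
degree of $M^g$ is $g!$, so Theorem \ref{sym} with $n=g!$ gives
$M^g=g!\cdot\xi_0$, where $\xi_0$ necessarily has degree $1$. We set
$\xi=\tau_a^*\xi_0$.
\end{proof}

For a general $L$, the point $a$ need not be rational, and here we do
use class field theory. Let $h:CH_0(X)\to X(k)$ be the map which adds
up the geometric points of a 0-cycle, with their multiplicities. The
theorem of Kato and Saito (\cite{KS}, Proposition 9 and its Corollary)
says, for an abelian variety over a finite field, that
\begin{equation}\label{cft}
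(\deg,h):CH_0(X)\to\Z\oplus X(k)\quad\text{is an isomorphism.}
\end{equation}

\begin{thm}\label{all}
For every $L\in\Pic(X)$, the 0-cycle $L^g$ is divisible by $g!$ in
$CH_0(X)$.
\end{thm}
\begin{proof}
Adding to $L$ a large multiple of $g!\,H$, with $H$ ample, we may
assume that $L$ is ample. Take $M$ as in \eqref{S}, and set
$\chi=\chi(M)=\chi(L)$. Theorem \ref{sym} with $n=\#X(k)$ shows that
$h(M^g)=0$. Over $\bar k$ one has $L=\tau_a^*M$ for some
$a\in X(\bar k)$, thus
\[
h(L^g)=h(M^g)-\deg(M^g)\,a=-g!\,\chi a.
\]

We claim that $\chi a\in X(k)$. As $\phi_M(a)=L-M$ is rational, the
point $c=Fa-a$ lies in the kernel of $\phi_M$. Let $r$ be its order.
Over $\bar k$ there is an isomorphism $\tau_c^*M\cong M$. Its $r$-th
iterate is a scalar, which we may assume to be $1$ after rescaling. So
$M$ descends along the \'etale isogeny
$X_{\bar k}\to X_{\bar k}/\langle c\rangle$ of degree $r$. Therefore
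$r$ divides $\chi$, and $F(\chi a)-\chi a=\chi c=0$, as claimed.

Now $L^g$ and $g!\,\big([-\chi a]+(\chi-1)[0]\big)$ have the same
degree and the same image under $h$. By \eqref{cft} they are equal.
\end{proof}

\section{Remarks}
\begin{rmk}\label{symm}
For completeness we prove \eqref{S}. For odd $q$, the linear algebra is
that of \cite{A} and \cite{PR}. One has $L-\iota^*L\in X^\vee(k)$, and
$\iota^*$ is $-1$ on $X^\vee$. So if $L-\iota^*L=2Q$ with $Q$ in
$X^\vee$, then $L-Q$ is symmetric.

Let $q$ be even. Multiplication by $2$ on $X$ factors through the
relative Frobenius $X\to X^{(2)}$. As $k$ is perfect, the latter agrees
up to an isomorphism of schemes with the absolute Frobenius, which acts
as $2$ on $\Pic(X)$. Hence $2^*L=3L+\iota^*L$ lies in $2\,\Pic(X)$, and
$L-\iota^*L=2Q$ with $Q\in\Pic(X)$. The N\'eron-Severi group being
torsion free, $Q$ lies in $X^\vee(k)$.

Let $q$ be odd. There is such a $Q$ over $\bar k$, and $M=L-Q$ is
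symmetric. For any symmetric $R\in\Pic(X_{\bar k})$, the isomorphism
$\iota^*R\cong R$ normalized at the origin acts on the fibre at
$x\in X[2]$ by a sign $e_R(x)$. One has $e_{R+R'}=e_Re_{R'}$ and
$e_{FR}(x)=e_R(F^{-1}x)$. On $X^\vee[2]$, the map $R\mapsto e_R$ is the
Weil pairing (\cite{PR}, Proposition 3.2), and identifies this group
with the character group of $X[2]$. Now $\eta=FM-M$ is a symmetric
element of $X^\vee(\bar k)$, so it lies in $X^\vee[2]$. The character
$e_\eta(x)=e_M(F^{-1}x)\,e_M(x)$ is trivial on the kernel of
$F^{-1}-1$. Thus $e_\eta=e_\zeta\circ(F^{-1}-1)$ for some
$\zeta\in X^\vee[2]$, that is $\eta=F\zeta-\zeta$. Then $M-\zeta$ is
symmetric and fixed by $F$. It lies in $\Pic(X)$ because $X$ has a
rational point.
\end{rmk}

\begin{rmk}
If one grants \eqref{cft}, as is done in \cite{E}, then Lemmas
\ref{add} and \ref{pairs} and the choice of $k_d$ can be omitted.
Indeed, for general $v$ over $\bar k$, the cycle of $Z_v$ is a sum of
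terms $[x]+[-x]$. So $h(M^g)=0$, whence $M^g=\deg(M^g)[0]$. In
Theorem \ref{main} one may then take $\xi=[-a]$.
\end{rmk}

\begin{rmk}
Theorem \ref{all} contains the 2-divisibility of $L^g$ for even $g$
(\cite{E}, Theorem 2.1). This case does not need \eqref{cft} either.
Write $L=M+Q$ as in \eqref{S}. As in the proof of Lemma \ref{add}, there
are $Q',Q''\in X^\vee(k_d)$, for some $d$, with $Q=NQ'$ and
$Q=g!\,Q''$. So $Q^2=g!\,N(Q'\cdot Q'')$ in $CH^2(X)$. By Theorem
\ref{sym}, $L^g$ is then congruent to $g\,M^{g-1}\cdot Q$ modulo $g!$,
and in particular is divisible by $g$.
\end{rmk}

\end{document}
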